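\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title{Equilibrium Selection by Dividend Injection:\\ A Contraction Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirano and Toda show that giving the bubble asset in Tirole's model a small,
slowly growing dividend removes all equilibria converging to the fundamental
steady state and leaves the bubbly steady state locally determinate. We give a
short, self-contained proof. The first claim follows from a one-line recursion
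for the price-dividend ratio. For the second, we eliminate the asset price and
observe that the remaining scalar equation for capital has a dominant diagonal.
One application of the contraction mapping theorem then yields existence, local
uniqueness, and convergence, without eigenvalues or the stable manifold theorem.
An example shows that the uniqueness cannot be made global under the same
hypotheses.

\medskip
\noindent\textbf{Keywords:} bubble, contraction, dividend, dominant diagonal,
local determinacy.

\medskip
\noindent\textbf{JEL codes:} C62, D53, G12.
\end{abstract}

\section{Introduction}

A rational bubble is the part of an asset's price that the present value of its
dividends does not account for. When the asset pays nothing, models of rational
bubbles tend to have many equilibria: one approaches a steady state in which the
asset has value, and a continuum of others approach a steady state in which it
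has none. \citet{HT2026} propose to choose among them by attaching to the asset a
small dividend whose growth rate $G_d$ lies between the bubbleless interest rate
$R_f$ and the growth rate $G$ of the economy. Their main theorem (Theorem~2)
carries this out in the production economy of \citet{Tirole1985}.\footnote{Their
Theorem~1 is a reduced-form existence statement and needs no simplification. If
the growth rate $G(R)$ is continuous, exceeds $R$ at $R_f$, and is below $R$ for
large $R$, the intermediate value theorem gives $R_b>R_f$ with $G(R_b)=R_b$. If
the saving rate $s(R_b)$ is positive, the price $P_t=s(R_b)W_t$ clears the market
and grows with wealth $W_t$ at the rate $R_b$, as no arbitrage requires.} It says
that no equilibrium of the perturbed economy converges to the fundamental steady
state, and that the bubbly steady state is locally determinate under a lower
bound on the elasticity of intertemporal substitution.

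The original proof of determinacy solves an implicit three-dimensional system for
its forward map, computes the Jacobian of that map by a matrix inversion, locates
the three eigenvalues, and invokes the local stable manifold theorem. This paper
shows that none of these steps is needed. Once the asset price is substituted
out, equilibrium is a single equation in three consecutive capital stocks. We
solve it for the \emph{middle} one. To first order, capital at each date is then
a combination of capital at the two adjacent dates, with positive weights that
sum to less than one, minus a dividend term. Hence the equilibrium path is the
fixed point of a contraction. Apart from calculus, the proof uses only Banach's
fixed point theorem.

As in \citet{HT2026}, determinacy is local: the path is unique among those that
stay near the steady state. This is what the local stable manifold theorem
delivers, but the wording of their theorem could also be read as uniqueness among
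all convergent paths. We show that this stronger reading is false in general, and
recall why it is true when saving is monotone.

We explain the idea with a numerical example in \S\ref{sec:example}, state the
theorem in \S\ref{sec:main}, and discuss the scope of uniqueness in
\S\ref{sec:scope}. Appendix~\ref{sec:proof} contains the proofs. The proof of the
theorem is \S\ref{subsec:proof_main}, which relies on nothing in the paper beyond
the definitions in \S\ref{subsec:model}.

\subsection{Related literature}

The theorem is due to \citet{HT2026}. Its first part is an instance of the bubble
necessity idea of \citet{Tirole1985} and \citet{HT2025}, and our proof of that
part is their present value argument written recursively. For the second part,
the closest work is \citet[Theorem~2]{HT2024}, who treat the case without
dividends by locating the roots of a characteristic polynomial, and
\citet{PT2026,PT2025}, who obtain global results with dividends. The latter
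results rest on an existence theorem, an ordering of equilibria, and a
classification of their long-run behavior. They also assume that saving is
everywhere increasing in the interest rate, which the theorem studied here does
not.

The tools we use are old. \citet{AS1977} impose dominant diagonal conditions to
study optimal growth paths as points of a sequence space, and \citet{Irwin1970}
proves the stable manifold theorem itself by working in such a space. For
overlapping generations economies, see \citet{KL1985} on local determinacy,
\citet{KLMW1991} on the role of gross substitutability, and \citet{GR2019} on
determinacy of asymptotically stationary equilibria. Our contribution is the
observation that, at the bubbly steady state of Tirole's model, the elasticity
condition and the positivity of the bubble make the diagonal dominant in the
original variable, so that no spectral decomposition is required.

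\section{Motivating example}\label{sec:example}

Let the population be constant, let output per worker be $f(k)=10k^{1/10}$, and
let utility be $5\log c^y+\log c^o$, so that the young save one sixth of the wage
$9k^{1/10}$. Their saving finances next period's capital and the purchase of an
asset with price $p_t$ and dividend $d_t$. The asset must earn the same return as
capital. Thus
\begin{equation*}
  p_t=\tfrac32k_t^{1/10}-k_{t+1},\qquad p_t+d_t=k_t^{-9/10}p_{t-1}.
\end{equation*}
Without dividends there is a bubbly steady state $(k,p)=(1,1/2)$. Substituting
the first equation into the second and linearizing in $u_t=k_t-1$ gives
\begin{equation}
  u_t=\tfrac{3}{32}u_{t-1}+\tfrac{20}{32}u_{t+1}-\tfrac{20}{32}d_t,
  \qquad t\ge1. \label{eq:linear}
\end{equation}
Solved for $u_{t+1}$, this is an unstable recursion, and one has to search for
the value of $u_1$ that keeps it bounded. As written, however, its right-hand
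side shrinks the supremum distance between any two bounded sequences by the
factor $23/32$. Given $u_0$ and bounded dividends, \eqref{eq:linear} therefore
has exactly one bounded solution. The same reasoning applies directly to the
nonlinear equation of the general model.

\section{Equilibrium selection by contraction}\label{sec:main}

\subsection{Model}\label{subsec:model}

The economy is that of \citet[\S3.3]{HT2026}, namely the model of
\citet{Diamond1965} with a long-lived asset. Generation $t$ has $N_0G^t$ members.
Output per worker $f$ is twice continuously differentiable with $f'>0>f''$, and
the wage is $\omega(k)=f(k)-kf'(k)>0$. Utility $U(c^y,c^o)$ is twice continuously
differentiable and strictly quasi-concave, with positive partial derivatives.
Given a wage $w$ and a gross interest rate $R$, the young choose the saving
$S(w,R)\in(0,w)$ that maximizes $U(w-S,RS)$. If capital per worker is $x$ today
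and $y$ tomorrow, the saving left over for the asset is
\begin{equation*}
  H(x,y):=S(\omega(x),f'(y))-Gy.
\end{equation*}

The asset is in unit supply and pays $D_t=D_0G_d^t$. Let $p_t$ and
$d_t=(D_0/N_0)(G_d/G)^t$ be its price and dividend per worker. Given $k_0>0$ and
$D_0\ge0$, an \emph{equilibrium path} is a sequence $\xi_t=(k_t,p_t,d_t)$ with
$k_t>0$ and $p_t\ge0$ that satisfies market clearing and no arbitrage for all
$t\ge0$:
\begin{subequations}\label{eq:system}
\begin{align}
  p_t&=H(k_t,k_{t+1}), \label{eq:clear}\\
  p_{t+1}+d_{t+1}&=p_tf'(k_{t+1})/G. \label{eq:arb}
\end{align}
\end{subequations}
A fundamental steady state is $\xi_f^*=(k_f,0,0)$ with $H(k_f,k_f)=0$, and its
interest rate is $R_f=f'(k_f)$. The bubbly steady state is
$\xi_b^*=(k_b,p_b,0)$, where $f'(k_b)=G$ and $p_b=H(k_b,k_b)$. The hypothesis
written $s(G)>0$ in \citet{HT2026} is $p_b>0$.

The elasticity of intertemporal substitution $\varepsilon>0$ is defined by
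\begin{equation}
  \mathrm{d}\log(U_1/U_2)=\frac1\varepsilon\,\mathrm{d}\log(c^o/c^y),
  \label{eq:EIS}
\end{equation}
which we need only at the consumption bundle of the bubbly steady
state.\footnote{Following Step~4 of the proof in \citet{HT2026}, the same
$\varepsilon$ applies whether $c^y$ or $c^o$ varies. This is automatic when $U$
is homothetic. See the end of \S\ref{subsec:result} for other preferences.}

\subsection{Main result}\label{subsec:result}

\begin{thm}[{\citealp[Theorem~2]{HT2026}}]\label{thm:main}
Let $R_f<G_d<G$ and $p_b>0$.
\begin{enumerate}
\item\label{item:fund} If $D_0>0$, no equilibrium path tends to $\xi_f^*$.
\item\label{item:bub} Suppose that, at the bubbly steady state,
\begin{equation}
  \varepsilon>1+\frac{G^2}{f''}\frac{\omega}{c^y(\omega-c^y)}. \label{eq:cond}
\end{equation}
Then $\xi_b^*$ is locally determinate. Specifically, there is $\kappa>0$ such
that the following holds for every sufficiently small $r>0$. If $|k_0-k_b|\le r$
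and $0\le d_0\le\kappa r$, then exactly one equilibrium path satisfies
$|k_t-k_b|\le r$ for all $t$, and this path converges to $\xi_b^*$.
\end{enumerate}
\end{thm}

The hypotheses of part \ref{item:bub} play separate roles. Condition
\eqref{eq:cond} makes $H$ decreasing in future capital, so that both weights in
the general version of \eqref{eq:linear} are positive. The condition $p_b>0$
makes them sum to less than one: a permanent rise in capital pushes the interest
rate below $G$, and a positive bubble then shrinks relative to the economy.

The proof uses \eqref{eq:EIS} and \eqref{eq:cond} only to sign the two partial
derivatives of $H$. It therefore applies to any preferences for which $H$ is
continuously differentiable near $(k_b,k_b)$ with $H_1\ge0\ge H_2$ at that point.
This includes the condition $G+\partial c^y/\partial k_{t+1}>0$, with normal
goods, under which the first three steps of the original proof operate. Note also
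that $k_0$ is built into the space on which the contraction acts. There is thus
no need to check that a stable manifold is a graph over the predetermined
variables, a rank condition that must accompany any count of eigenvalues
\citep{BK1980}.

\section{Scope of uniqueness}\label{sec:scope}

The two results of this section are not used in the proof of
Theorem~\ref{thm:main}. They explain why its uniqueness claim is local. The first
shows that a second path may leave the neighborhood of the steady state and
return.

\begin{prop}\label{prop:counter}
There is an economy with homothetic utility that satisfies all hypotheses of
Theorem~\ref{thm:main} and in which two distinct equilibrium paths converge to
$\xi_b^*$, both from $(k_0,D_0)=(k_b,0)$ and from initial conditions with $D_0>0$
arbitrarily close to it.
\end{prop}

Such detours are impossible under a global monotonicity condition. The next
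result and its proof are essentially Lemma~A.3 of \citet{PT2026}, which builds on
the ordering of equilibria in \citet{Tirole1985}.

\begin{prop}\label{prop:global}
If $p_b>0$ and $S$ is nondecreasing in both arguments, then from any $(k_0,D_0)$
at most one equilibrium path converges to $\xi_b^*$.
\end{prop}

\section{Conclusion}

Local determinacy of the bubbly steady state is usually obtained by running the
economy forward and finding the one initial price that lies on a saddle path. In
Tirole's model it is easier to solve for the whole capital sequence at once,
because the equilibrium equation is already a contraction when solved for its
middle term. The argument is constructive: iterating the contraction computes the
equilibrium that dividend injection selects.

\appendix

\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{subsec:proof_main}

\ref{item:fund} By \eqref{eq:arb}, the price-dividend ratio $v_t=p_t/d_t\ge0$
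satisfies $v_{t+1}=v_tf'(k_{t+1})/G_d-1$. If $k_t\to k_f$, then
$f'(k_{t+1})<G_d$ for all large $t$, so $v_{t+1}\le v_t-1$ for all large $t$.
This contradicts $v_t\ge0$.

\medskip
\noindent\ref{item:bub} All derivatives in the first two steps are evaluated at
the bubbly steady state.

\begin{step}\label{step:sign}
\emph{The numbers $\alpha:=H_1$, $\beta:=-H_2$, and $\gamma:=-p_bf''/G$ are
positive.}
\end{step}

Saving is characterized by $(U_1/U_2)(w-S,RS)=R$. By \eqref{eq:EIS}, the
logarithmic differential of this condition is
\begin{equation*}
  \frac{\mathrm{d}R}{R}+\frac{\mathrm{d}S}{S}-\frac{\mathrm{d}w-\mathrm{d}S}{c^y}
  =\varepsilon\frac{\mathrm{d}R}{R}.
\end{equation*}
The coefficient of $\mathrm{d}S$ is $w/(c^yS)\neq0$, so $S$ is continuously
differentiable near the steady state, with $S_w=S/w$ and
$S_R=(\varepsilon-1)c^yS/(wR)$. Hence $\alpha=-S_wk_bf''>0$. The inequality
$\beta=G-S_Rf''>0$ says $S_R>G/f''$, which is \eqref{eq:cond} because $R=G$,
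$w=\omega$, and $S=\omega-c^y$. Finally, $\gamma>0$ because $p_b>0>f''$.

\begin{step}\label{step:reduce}
\emph{Reduction to a fixed point equation.}
\end{step}

Substituting \eqref{eq:clear} into \eqref{eq:arb} gives
$E(k_{t-1},k_t,k_{t+1})=d_t$ for $t\ge1$, where
\begin{equation*}
  E(x,y,z):=H(x,y)f'(y)/G-H(y,z).
\end{equation*}
Since $f'(k_b)=G$, at $(k_b,k_b,k_b)$ we have $E=0$ and
$\nabla E=(\alpha,-m,\beta)$, where $m:=\alpha+\beta+\gamma$. Put
$\psi(x,y,z):=y+E(x,y,z)/m$. The equilibrium equation becomes
\begin{equation}
  k_t=\psi(k_{t-1},k_t,k_{t+1})-d_t/m,\qquad t\ge1, \label{eq:fixed}
\end{equation}
where $\psi(k_b,k_b,k_b)=k_b$ and $\nabla\psi=(\alpha,0,\beta)/m$.

\begin{step}\label{step:contract}
\emph{Contraction.}
\end{step}

Fix $\theta$ with $(\alpha+\beta)/m<\theta<1$, and let $I=[k_b-r,k_b+r]$. By
continuity, for all small $r>0$ we have $H>0$ on $I^2$ and
$|\psi_1|+|\psi_2|+|\psi_3|\le\theta$ on $I^3$. By the mean value theorem, $\psi$
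is $\theta$-Lipschitz on $I^3$ in the maximum norm.

Let $k_0\in I$ and $0\le d_0\le(1-\theta)mr$, so that $\kappa=(1-\theta)m$. Let
$X$ be the set of sequences in $I$ that start at $k_0$, which is complete in the
supremum metric. For $k\in X$, set $(Tk)_0=k_0$ and let $(Tk)_t$ be the
right-hand side of \eqref{eq:fixed} for $t\ge1$. Then
\begin{equation}
  |(Tk)_t-k_b|\le\theta\max_{|j-t|\le1}|k_j-k_b|+d_t/m\le r,\qquad t\ge1.
  \label{eq:bound}
\end{equation}
Thus $T$ maps $X$ into itself, and it is a contraction with modulus $\theta$. By
Banach's theorem it has exactly one fixed point. Since $H>0$ on $I^2$, the fixed
points of $T$, with prices given by \eqref{eq:clear}, are precisely the
equilibrium paths along which capital stays in $I$. For the fixed point,
\eqref{eq:bound} and $d_t\to0$ show that $L:=\limsup_t|k_t-k_b|$ satisfies
$L\le\theta L$. Hence $k_t\to k_b$ and $p_t=H(k_t,k_{t+1})\to p_b$. \qed

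\subsection{Proof of Proposition \ref{prop:counter}}

We alter the economy of \S\ref{sec:example} away from its steady states. Let
$G=N_0=1$ and
\begin{equation*}
  f(k)=\tfrac{17}{2}(5k/2)^{8/17}\quad(k\le2/5),\qquad
  f(k)=10k^{1/10}\quad(k\ge1/2).
\end{equation*}
Then $f(2/5)=17/2$, $f'(2/5)=10$, and $\omega(2/5)=9/2$. The chord over
$[2/5,1/2]$ has slope $100\cdot2^{-1/10}-85\approx8.3$, strictly between
$f'(1/2)=2^{9/10}<2$ and $10$. We can therefore join the two pieces so that $f$
is twice continuously differentiable with $f'>0>f''$.

Next, since $170/343>2/5$, there is a smooth bijection $\mu$ of $(0,\infty)$ with
$\mu'>0$, $\mu(x)=5x$ for $x\le2/5$, and $\mu(170/343)=10$. Define
\begin{equation*}
  U(c^y,c^o)=c^yu(c^o/c^y),\qquad
  u(x)=\exp\int_1^x\frac{\mathrm{d}z}{z+\mu(z)}.
\end{equation*}
Then $u'>0$, $u''=-u\mu'/(x+\mu)^2<0$, and $U_1/U_2=\mu(c^o/c^y)$. So $U$ is
homothetic, increasing, and strictly quasi-concave. The first-order condition
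$\mu(RS/(w-S))=R$ shows that $S$ is proportional to $w$, with $S(w,R)=w/6$ for
$R\le2$ and $S(w,10)=17w/360$.

This economy has $k_f=(3/2)^{10/9}$, $R_f=2/3$, $(k_b,p_b)=(1,1/2)$, and
$\varepsilon=1$ at the bubbly steady state. The hypotheses of
Theorem~\ref{thm:main} thus hold for any $G_d\in(2/3,1)$. Fix $r<1/2$ as in the
theorem.

Let $(k_0,D_0)=(1,0)$. The steady state is one equilibrium path. Another is
\begin{gather*}
  \bar k_0=1,\quad \bar k_1=\tfrac25,\quad \bar k_2=\tfrac12,\quad
  \bar k_{t+1}=\bar k_t^{1/10}\quad(t\ge2),\\
  \bar p_0=\tfrac1{40},\quad \bar p_t=\tfrac12\bar k_{t+1}\quad(t\ge1).
\end{gather*}
Indeed, \eqref{eq:clear} holds because saving equals
$9\cdot\frac{17}{360}=\bar k_1+\bar p_0$ at $t=0$ and
$\omega(\bar k_t)/6=\frac32\bar k_{t+1}$ at $t\ge1$. Condition \eqref{eq:arb}
holds because $\bar p_1/\bar p_0=10=f'(\bar k_1)$ and
$\bar p_{t+1}/\bar p_t=\bar k_{t+1}^{-9/10}=f'(\bar k_{t+1})$ for $t\ge1$. This
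path also converges to $\xi_b^*$.

Now let $D_0>0$ be small, and choose $n$ with $\bar k_t\in I$ for all $t\ge n$.
Step~\ref{step:contract}, applied from date $n$ with $k_n=\bar k_n$, gives a path
converging to $\xi_b^*$. Introducing the dividend moves $T$ by at most $d_n/m$,
and hence moves its fixed point by at most $d_n/((1-\theta)m)$. So this path
tends to the tail of $(\bar k_t,\bar p_t)$ as $D_0\to0$. Extend it backward for
$n$ periods, solving \eqref{eq:arb} for $p_t$ and then \eqref{eq:clear} for
$k_t$. Because $H_1>0$ everywhere, the implicit function theorem allows this for
small $D_0$, and the resulting equilibrium path has $(k_0,k_1)\to(1,2/5)$ as
$D_0\to0$. For the same $(k_0,D_0)$, Theorem~\ref{thm:main} gives a convergent
path with $k_1\ge1-r>1/2$. The two paths are distinct. \qed

\subsection{Proof of Proposition \ref{prop:global}}

The function $H$ is nondecreasing in its first argument and strictly decreasing
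in its second, so $(k_0,p_0)$ determines the path. By \eqref{eq:arb}, a path
converging to $\xi_b^*$ has $p_t>0$ for all $t$. Suppose that $(k_t,p_t)$ and
$(\tilde k_t,\tilde p_t)$ are two such paths with $\tilde k_0=k_0$ and
$\lambda:=\tilde p_0/p_0>1$. If $\tilde k_t\le k_t$ and
$\tilde p_t\ge\lambda p_t$, then \eqref{eq:clear} gives
$\tilde k_{t+1}<k_{t+1}$, and \eqref{eq:arb} gives
\begin{equation*}
  \tilde p_{t+1}\ge\lambda p_tf'(k_{t+1})/G-d_{t+1}\ge\lambda p_{t+1}.
\end{equation*}
By induction $\tilde p_t\ge\lambda p_t$ for all $t$. Letting $t\to\infty$ yields
$p_b\ge\lambda p_b$, a contradiction. \qed

\end{document}
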